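\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ul}{\mathrm{uloc}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Navier-Stokes-Fourier system with bounded densities]{Well-posedness for viscous heat-conducting fluids with bounded densities: a necessary and sufficient condition}
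\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes-Fourier system in any dimension $d\ge2$, with a heat conductivity that may depend on the density. The initial density is an arbitrary measurable function lying between two positive constants. We determine exactly which data with non-negative temperature generate a local solution with $\rho^{\pm1}$ bounded and $|u|^2+|\theta|\in L^1_T(L^\infty)$: the energy must lie in the critical space $B^{-2}_{\infty,1}$, and the potential of the momentum must be bounded. The solution is then unique. No smallness, striated regularity or decay is assumed. In particular, the solutions of Fanelli and Mart\'inez-Martini are unique in their whole range of existence.

The proof rests on a regularity theory for parabolic operators with a transported density, and on a Lagrangian comparison that does not need a Lipschitz velocity.
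\end{abstract}

\maketitle

\section{Introduction and main result}

This paper deals with the Cauchy problem for viscous, compressible, heat-conducting fluids whose density has no regularity at all.

\subsection{The system of equations}

The density $\rho$, velocity $u$ and temperature $\theta$ are functions of $(t,x)\in\R_+\times\R^d$, $d\ge2$. They obey
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&\partial_t\rho+\div(\rho u)=0,\\
&\partial_t(\rho u)+\div(\rho u\otimes u)+\mathcal Lu+\nabla P=0,\\
&\partial_t(\rho\theta)+\div(\rho\theta u)-\div\big(\kappa(\rho)\nabla\theta\big)=\mathcal B(\nabla u)-\pi_1(\rho)\,\theta\div u.
\end{aligned}\right.
\end{equation}
Here $\mathcal L=-\mu\Delta-(\lambda+\mu)\nabla\div$, with constants $\mu>0$ and $\nu:=\lambda+2\mu>0$, and
\[
P=\pi_0(\rho)+\theta\,\pi_1(\rho),\qquad \mathcal B(\nabla u)=\tfrac\mu2\,|\nabla u+\nabla u^{\top}|^2+\lambda(\div u)^2 .
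\]
The functions $\pi_0$, $\pi_1$ and $\kappa>0$ are locally Lipschitz on $(0,\infty)$.

We prescribe $(\rho,\rho u,\rho\theta)_{|t=0}=(\rho_0,m_0,\Theta_0)$, where $\Theta_0$ may be a signed Radon measure. Throughout, a \emph{datum} is such a triplet with
\[
\log\rho_0\in L^\infty\qquad\text{and}\qquad \sup_xE_0\big(B(x,1)\big)<\infty,\quad\text{where }E_0:=|m_0|^2+|\Theta_0| .
\]

\subsection{Overview of the literature}

Local classical solutions go back to Nash \cite{Na}. For critical Besov spaces, in which the density is continuous, see Chikami and Danchin \cite{CD}. Do and Khai \cite{DK} extended the critical $L^2$ theory to continuous densities with vacuum in $\R^3$. They also showed that, in their class of solutions, the potentials of the initial momentum and thermal energy must be continuous. Hoff \cite{H97} built solutions with discontinuous density close to equilibrium. For rough data in one dimension, see \cite{CHN}.

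For barotropic flows, uniqueness with discontinuous densities has been studied in \cite{H06,DFP,DM}, and recently by Pescatore and Violini \cite{PV} for $d=2$ and by Hong, Peng and Zhu \cite{HPZ} for $d=3$.

For system \eqref{NSF}, the closest work is that of Fanelli and Mart\'inez-Martini \cite[Theorem 1.1]{FM}. They prove local existence when $\kappa$ is constant and $\rho_0-1\in L^p$, $p>d$, is small in $L^\infty$ and has striated regularity. The velocity and the temperature are taken in subcritical Besov spaces. Their uniqueness statement requires in addition $2d<p\le4d$, a narrower range of time exponents and smoother data. They expect that conductivities $\kappa(\rho)$ can be handled, but do not treat them. Afterwards, Chen and Zhong \cite{CZ} obtained unique global solutions for density patches in an ideal gas in $\R^3$, assuming small energy, a $W^{2,p}$ interface and two compatibility conditions. Both papers derive uniqueness from the bound $\nabla u\in L^1_T(L^\infty)$, which comes from striated regularity.

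\subsection{Main result}

We work in the following class, whose integrability exponents are scaling invariant. The subscript ``uloc'' refers to uniformly local spaces.

\begin{definition}\label{d:sol}
A \emph{solution} on $[0,T]$ is a distributional solution of \eqref{NSF} in $(0,T)\times\R^d$ such that:
\begin{enumerate}
\item[(a)] $\log\rho\in L^\infty((0,T)\times\R^d)$;
\item[(b)] $|u|^2+|\theta|$ lies in $L^1_T(L^\infty)\cap L^\infty_T(L^1_\ul)$, and is bounded on $[t,T]\times\R^d$ for each $t>0$;
\item[(c)] $\nabla u\in L^2_\loc([0,T]\times\R^d)$ and $\nabla\theta\in L^2_\loc((0,T]\times\R^d)$;
\item[(d)] $(\rho,\rho u,\rho\theta)(t)\to(\rho_0,m_0,\Theta_0)$ in $\mathcal D'(\R^d)$ as $t\to0$.
\end{enumerate}
\end{definition}

Let $\omega_t(x)=c_d\sqrt t\,(t+|x|^2)^{-(d+1)/2}$ be the Poisson kernel at height $\sqrt t$, and write $\av h_t:=\omega_t*|h|$. To a datum we attach
\[
\E(t,x):=1+\av{E_0}_t(x),\qquad \gamma(t):=\sup_x\E(t,x),\qquad \phi_0:=(\Id-\Delta)^{-1}\div m_0 .
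\]
The function $\gamma$ is non-increasing, and $\gamma(r^2)-1\approx r^{-d}\sup_xE_0(B(x,r))$. Our two conditions are
\[
\text{(C1)}\quad\int_0^1\sup_xE_0\big(B(x,r)\big)\frac{dr}{r^{d-1}}<\infty,
\qquad\qquad
\text{(C2)}\quad \phi_0\in L^\infty(\R^d).
\]
Condition (C1) says that $\gamma\in L^1(0,1)$, or equivalently that $E_0\in B^{-2}_{\infty,1}$.

\begin{thm}\label{main}
Let $d\ge2$ and let $(\rho_0,m_0,\Theta_0)$ be a datum.

\smallskip\noindent\textsc{Existence.}
For each $L>0$ there are $c,C>0$, depending only on $L$ and on the system, with the following property. Assume \textup{(C1)} and $\|\log\rho_0\|_{L^\infty}+\|\phi_0\|_{L^\infty}\le L$, and let $T>0$ satisfy
\begin{equation}\label{time}
\int_0^T\gamma\,dt\;\int_0^1\gamma\,dt\le c .
\end{equation}
Then there is a solution on $[0,T]$ with
\[
C^{-1}\le\rho\le C,\qquad |u|^2+|\theta|\le C\,\E .
\]
It has the following further properties.
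\begin{enumerate}
\item[(i)] $u$ and $\theta$ are locally H\"older continuous for $t>0$. If $\Theta_0\ge0$ and $2\mu+d\lambda\ge0$, then $\theta\ge0$.
\item[(ii)] $u$ has a unique flow $X$, made of homeomorphisms. For $t>0$ and every $a\in\R^d$, the essential oscillation of $\rho(t)$ at $X(t,a)$ is comparable to that of $\nu\log\rho_0-\phi_0$ at $a$.
\item[(iii)] Let a sequence of data converge in $L^2_\loc\times L^2_\loc\times\mathcal D'$, with a common $L$ and with $\sup_j\gamma_j$ satisfying \eqref{time}. Then the solutions converge: $\rho_j$ and $\nabla u_j$ in $L^2_\loc([0,T]\times\R^d)$, and $u_j,\theta_j$ locally uniformly for $t>0$.
\end{enumerate}

\noindent\textsc{Uniqueness.}
Under \textup{(C1)}, there is at most one solution on any interval $[0,T]$.

\smallskip\noindent\textsc{Necessity.}
If $\Theta_0\ge0$ and a solution exists on some interval, then \textup{(C1)} and \textup{(C2)} hold.
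\end{thm}

Thus a datum with $\Theta_0\geq0$ generates a solution if and only if it satisfies (C1) and (C2), and it never generates two.

\begin{rmk}\label{r:ex}
Both conditions hold if $|u_0|^2+|\theta_0|\in L^q_\ul$ for some $q>d/2$. This includes all bounded data, such as multi-dimensional Riemann data with arbitrary jumps. For $d\ge3$ they hold for all $u_0\in L^{d,1}+L^\infty$ and $\theta_0\in L^{d/2,1}+L^\infty$. If $u_0$ is only in $L^{d,2}$, then (C1) still holds, and (C2) decides existence. Also, $\Theta_0$ may be any measure with $|\Theta_0|(B(x,r))\lesssim r^\beta$ for $r\le1$ and some $\beta>d-2$. For instance, heat may be concentrated on a hypersurface.
\end{rmk}

\begin{cor}\label{c:FM}
Every solution with the properties listed in the existence part of \cite[Theorem 1.1]{FM} is a solution in the sense of Definition \ref{d:sol}, and its datum satisfies \textup{(C1)}. Hence it is unique, without any of the additional uniqueness assumptions of \cite{FM}.
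\end{cor}

When $\pi_0=0$, as for an ideal gas, scaling gives a global result.

\begin{cor}\label{c:glob}
Let $\pi_0=0$, $\div m_0=\Delta\psi_0$ and $\|\log\rho_0\|_{L^\infty}+\|\psi_0\|_{L^\infty}\le L$. If $\int_0^\infty\|\av{E_0}_t\|_{L^\infty}dt$ is small enough in terms of $L$, then the solution is global, $\log\rho$ is uniformly bounded, and $|u|^2+|\theta|\le C\av{E_0}_t$. For $d\geq3$, this applies to any $\rho_0$ and to $(u_0,\theta_0)$ small in $L^{d,1}\times L^{d/2,1}$.
\end{cor}

\begin{proof}
The system and the hypotheses are invariant under $(\rho,u,\theta)\mapsto(\rho,\ell u,\ell^2\theta)(\ell^2t,\ell x)$, and $\|\phi_0\|_{L^\infty}\le2\|\psi_0\|_{L^\infty}$. So \eqref{time} holds with one $T$ for all rescaled data. Scaling back gives a solution on $[0,\ell^2T]$ with $|u|^2+|\theta|\le C(\ell^{-2}+\av{E_0}_t)$. By uniqueness we may let $\ell\to\infty$.
\end{proof}

\begin{rmk}
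The necessity statement is relative to Definition \ref{d:sol}. Vacuum is excluded, and the viscosities are constant. We do not claim that $u$ is Lipschitz. The propagation of smooth interfaces proved in \cite{FM,CZ} uses the stronger hypotheses of those papers and is not extended here.
\end{rmk}

\subsection{Strategy of the proof}

The smallness of $\rho-1$ is used in \cite{FM} to treat $(\rho-1)\partial_t$ as a perturbation. We keep $\rho(\partial_t+u\cdot\nabla)$ in the principal part. At small scales the density is weakly close to a function of $x$ alone, for which gradient estimates are available (compare Xu \cite{Xu}). A compactness argument in the style of Avellaneda and Lin \cite{AL} then gives gradient estimates for the true operator. The density is controlled through the effective flux identity of Lions \cite{Li} and Desjardins \cite{De}.

For uniqueness we use Hoff's device \cite{H06} of comparing two solutions through $\Phi=X_2\circ X_1^{-1}$. Here $\Phi$ is only a Sobolev map, as for the flows studied in \cite{BN,ANS}. The key observation is that all error terms are \emph{linear} in
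\[
Z=|\nabla\Phi-\Id|+|(\nabla\Phi)^{-1}-\Id| ,
\]
even where $Z$ is large. In the momentum equation their coefficients are exponentially integrable, so that Yudovich's method \cite{Yu} applies. The rough conductivity allows little more than $\nabla\theta\in L^2$. We compensate by measuring $Z$ in $L^p$ with $p$ large, and by estimating the difference of the temperatures pointwise.

\subsection*{Outline of the paper}
Section \ref{s:tools} contains the linear theory. Section \ref{s:apriori} gives the a priori estimates and the necessity statement. Existence is proved in Section \ref{s:ex}, uniqueness in Section \ref{s:un}, and Corollary \ref{c:FM} in Appendix \ref{app}.

\section{Parabolic toolbox}\label{s:tools}

\subsection{Notation}

We write $\nabla z$ for the Jacobian matrix, and $\div$ acts on rows. All densities satisfy $M^{-1}\le\rho\le M$. Implicit constants depend only on $M$ and on the system. We use freely that
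\[
\omega_s*\omega_t\approx\omega_t\ \ (s\le t),\qquad |\nabla\omega_t|\lesssim t^{-1/2}\omega_t,\qquad \omega_t(x)\approx\omega_{t'}(x')\ \ (t\approx t',\ |x-x'|\lesssim\sqrt t).
\]
In particular $\av{\E(s)}_t\approx\E(t)$ for $s\le t$.

A \emph{box} is a set $Q_r=(t_0-r^2,t_0]\times(x_0+(-r,r)^d)$. Concentric boxes share $(t_0,x_0)$. We put $\|h\|_{k,Q}=(\fint_Q|h|^k)^{1/k}$, and H\"older norms are parabolic.

A \emph{Whitney box} $Q$ is the product of $(s_Q/4,s_Q]$ and a cube of side $\sqrt{s_Q}$ and centre $y_Q$. We let $Q^*$ be the product of $(s_Q/8,s_Q]$ and the five times larger cube. On $Q^*$ we have $\E\approx\E_Q:=\E(s_Q,y_Q)$. Let $\W_t$ be a partition of $(0,t]\times\R^d$ into Whitney boxes with $s_Q\in\{4^{-i}t\}_{i\ge0}$. Given $(t,x)$, set $w_Q=|Q|\,\omega_t(x-y_Q)$, so that
\[
\sum_{Q\in\W_t}w_Q\|h\|_{1,Q}\approx\int_0^t\av{h(s)}_t(x)\,ds .
\]
In such sums $Q^*$ can be replaced by $Q$, by bounded overlap. Direct integration gives, for the function $(s,y)\mapsto\omega_{t-s}(x-y)$,
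\begin{equation}\label{omega}
\|\omega_{t-s}(x-y)\|_{q',Q}\lesssim\omega_t(x-y_Q),\qquad Q\in\W_t,\quad q\ge d+2 .
\end{equation}

\subsection{Energy estimates}

In the rest of this section, $(\rho,u)$ solves the continuity equation and $\|u\|_{L^2(L^\infty)}\le1$. Put $D_t=\partial_t+u\cdot\nabla$. For rough $z$, the expression $\rho D_tz$ means $\partial_t(\rho z)+\div(\rho z\otimes u)$. We study
\begin{equation}\label{L}
\rho D_tz-\div(A\nabla z)=\div F+f ,
\end{equation}
where, locally in space, $z\in L^\infty(L^2)\cap L^2(H^1)$ and $F,f\in L^2$. There are two cases.

In the \emph{scalar case}, $A$ is a measurable function between two positive constants. In the \emph{Lam\'e case}, $A\xi=\mu\xi+(\lambda+\mu)(\operatorname{tr}\xi)\Id$ if $\lambda+\mu\ge0$, and $A\xi=\mu\xi+(\lambda+\mu)\xi^\top$ otherwise. Then $A$ is symmetric and positive definite, and $\mathcal L=-\div(A\nabla)$.

Values at a given time refer to the weakly continuous representatives of $\rho$ and $\rho z$.

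\begin{lemma}\label{l:chain}
Let $z\in L^\infty(L^2)\cap L^2(H^1)$ and $\rho D_tz=h\in L^2(H^{-1})$ on $(s,t)\times\Omega$. Let $\beta\in C^2$ have bounded Hessian, and let $\zeta$ be Lipschitz with compact support in $[s,t]\times\Omega$. Then
\[
\Big[\int\rho\,\beta(z)\zeta\,dx\Big]_s^t=\int_s^t\!\!\int\rho\,\beta(z)D_t\zeta+\int_s^t\big(h,\zeta\beta'(z)\big)_{H^{-1},H^1_0}.
\]
\end{lemma}

\begin{proof}
Let a subscript $\delta$ denote convolution in $x$ with a mollifier $\chi_\delta$. Put $m=\rho u$ and $z^\delta=(\rho z)_\delta/\rho_\delta$. Since $\rho_\delta\nabla z^\delta(x)=\int\rho(y)(z(y)-z^\delta(x))\otimes\nabla\chi_\delta(x-y)\,dy$, Poincar\'e's inequality gives
\begin{equation}\label{favre}
|\nabla z^\delta(x)|\lesssim\fint_{B(x,\delta)}|\nabla z| .
\end{equation}
So $z^\delta\to z$ in $L^2_\loc$ at each time, and weakly in $L^2(H^1_\loc)$. Test the identity
\[
\partial_t\big(\rho_\delta\beta(z^\delta)\big)=\beta'(z^\delta)\cdot\big(h-\div(z\otimes m)\big)_\delta-\big(\beta(z^\delta)-z^\delta\cdot\beta'(z^\delta)\big)\div m_\delta
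\]
with $\zeta$ and integrate by parts. Because $m\in L^2(L^\infty)$ and $z\in L^\infty(L^2)$, every factor multiplying $\nabla z^\delta$ converges strongly in $L^2$. In the limit, the two terms containing both $m$ and $\beta''$ cancel.
\end{proof}

Take $\beta=|z-c|^2$ and use Gr\"onwall's lemma. With a cut-off function we get Caccioppoli's inequality
\begin{equation}\label{cacc}
\sup_t\Big(\fint|z-c|^2dx\Big)^{1/2}+r\|\nabla z\|_{2,Q_r}\lesssim\|z-c\|_{2,Q_{2r}}+r\|F\|_{2,Q_{2r}}+r^2\|f\|_{2,Q_{2r}},
\end{equation}
the supremum being over the time slices of $Q_r$. With the weight $\omega_t(x-\cdot)$ we get, for solutions $z\in L^\infty(L^2_\ul)$ on $(0,t)\times\R^d$,
\begin{equation}\label{en}
\sup_{s\le t}\av{|z(s)|^2}_t+\int_0^t\av{|\nabla z|^2}_t\,ds\lesssim\av{|z(0)|^2}_t+\int_0^t\av{|F|^2+t|f|^2}_t\,ds .
\end{equation}
The same holds with the weight $\omega_t^2$. By \eqref{en} and mollification of $(\rho,\rho u)$, the Cauchy problem for \eqref{L} with bounded $z(0)$, $F$, $f$ has a unique solution.

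Let $\bar z(t)$ be the mean of $z$ for the measure $\rho\zeta\,dx$, where $\zeta$ is a cut-off in the base of $Q_r$. The equation gives
\begin{equation}\label{mean}
|\bar z'(t)|\lesssim\big(r^{-1}+\|u(t)\|_{L^\infty}\big)\fint|\nabla z|\,dx+\fint\big(r^{-1}|F|+|f|\big)dx .
\end{equation}
Hence we have the Poincar\'e inequality
\begin{equation}\label{poinc}
\inf_c\|z-c\|_{2,Q_r}\lesssim r\|\nabla z\|_{2,Q_r}+r\|F\|_{2,Q_r}+r^2\|f\|_{2,Q_r}.
\end{equation}

The next two lemmas are stated for $Q_1\subset Q_2$. By scaling and covering, they apply to other such pairs, in particular to $Q\subset Q^*$.

\subsection{Gradient estimates for the Lam\'e operator}

\begin{lemma}\label{l:lame}
Let $z$ solve \eqref{L} in $Q_2$, in the Lam\'e case, with $\|u\|_{L^4(L^\infty)}\le1$. Set $b=\|\nabla z\|_{2,Q_2}+\|f\|_{\infty,Q_2}$. For $2\le k<\infty$ and every box $Q_r\subset Q_1$,
\begin{gather}
\|\nabla z\|_{k,Q_1}\le C_k\big(b+\|F\|_{k,Q_2}\big),\label{l1}\\
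\|\nabla z\|_{k,Q_1}\lesssim b+k\|F\|_{\infty,Q_2},\qquad \osc_{Q_r}z\lesssim r\big(b+\|F\|_{\infty,Q_2}\log(e/r)\big).\label{l2}
\end{gather}
If $F=0$, then $\|\nabla z\|_{C^{1/4}(Q_1)}\lesssim b$.
\end{lemma}

\begin{proof}
Let $B(Q)=\fint_Q\nabla z$ and $\Psi(Q)=\|\nabla z-B(Q)\|_{2,Q}$.

\emph{Step 1.} Suppose $\bar\rho(x)\partial_th+\mathcal Lh=0$ in $Q_1$ and $\|\nabla h\|_{2,Q_1}\le1$. Time differences of $h$ solve the same equation. So \eqref{cacc} and \eqref{poinc} bound every $\partial_t^ih$, $i\ge1$, locally in $L^\infty(L^2)$. Apply interior elliptic regularity finitely many times to $\mathcal L\partial_t^ih=-\bar\rho\,\partial_t^{i+1}h$. This gives $\|\nabla h\|_{C^{1/2}(Q_{1/2})}\lesssim1$. We can therefore fix $\sigma\in(0,1/4)$ such that $\Psi(Q_\sigma)\le\frac14\sigma^{1/4}$ for all such $h$.

\emph{Step 2.} There is $\delta>0$ such that, if $\|u\|_{L^2(L^\infty)}\le\delta$, every solution in $Q_1$ satisfies
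\begin{equation}\label{decay}
\Psi(Q_\sigma)\le\tfrac12\sigma^{1/4}\|\nabla z\|_{2,Q_1}+\delta^{-1}\big(\|F\|_{2,Q_1}+\|f\|_{2,Q_1}\big).
\end{equation}
Otherwise there are counterexamples with $\|\nabla z_j\|_{2,Q_1}=1$ and $u_j,F_j,f_j\to0$. After subtracting constants and extracting a subsequence, $z_j\rightharpoonup h$ in $L^2(H^1)$, and $\rho_j$ tends weakly-$*$ to some $\bar\rho$ independent of $t$.

On smaller boxes, the equations make $\rho_j$ and $\rho_jz_j$ compact in $C(H^{-1})$. Hence $\rho_jz_j\rightharpoonup\bar\rho h$ and $\rho_j|z_j|^2\rightharpoonup\bar\rho|h|^2$. It follows that $\rho_j|z_j-h|^2\rightharpoonup0$, so $z_j\to h$ in $L^2_\loc$, and $h$ is as in Step 1.

Now compare the identities of Lemma \ref{l:chain} for $z_j$ and for $h$, with $\beta=|z|^2$ and with $\zeta\ge0$ vanishing near the parabolic boundary. The term at the top time is weakly lower semicontinuous, being convex in $(\rho,\rho z)$. So $\limsup\iint\zeta A\nabla z_j:\nabla z_j\le\iint\zeta A\nabla h:\nabla h$. Thus $\nabla z_j\to\nabla h$ in $L^2(Q_\sigma)$, which contradicts the choice of $\sigma$.

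\emph{Step 3.} Consider concentric boxes $Q^i$ of radii $r_i=\sigma^ir_0$, with vertex in $Q_1$. Put $B_i=B(Q^i)$, $\Psi_i=\Psi(Q^i)$ and $a=\sup_i\|F\|_{2,Q^i}$. On $Q^i$ we have $\|u\|_{L^2(L^\infty)}\le r_i^{1/2}$, and $z-B_ix$ solves \eqref{L} with $f$ replaced by $f-\rho B_iu$. For $r_0\le\delta^2$, \eqref{decay} gives
\[
\Psi_{i+1}\le\tfrac12\sigma^{1/4}\Psi_i+C\big(a+r_ib+r_i^{1/2}|B_i|\big),\qquad |B_{i+1}-B_i|\le C\Psi_i .
\]
If $r_0$ is fixed small enough, induction yields $\Psi_i\lesssim a+\sigma^{i/4}b$ and $|B_i|\lesssim ia+b$. Only $Q^0,\dots,Q^i$ enter these bounds. Therefore, for every box $Q_r\subset Q_1$,
\begin{equation}\label{camp}
\Psi(Q_r)\lesssim a+r^{1/4}b,\qquad |B(Q_r)|\lesssim a\log(e/r)+b,
\end{equation}
where $a$ now denotes the supremum of $\|F\|_{2,Q}$ over the boxes with $Q_r\subset Q\subset Q_2$.

In particular, the dyadic sharp function of $\nabla z$ in $Q_1$ is at most $Cb+C(\mathcal M|F|^2)^{1/2}$, where $\mathcal M$ is the maximal operator. The Fefferman--Stein inequality \cite[Ch.~IV]{St} gives \eqref{l1}. On dyadic boxes of radius $r\approx k^{-4}$, the John--Nirenberg inequality gives
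\[
\|\nabla z\|_{k,Q_r}\lesssim|B(Q_r)|+k\big(\|F\|_{\infty,Q_2}+r^{1/4}b\big),
\]
which proves the first bound in \eqref{l2}. The remaining claims follow from \eqref{camp}, \eqref{poinc} and Campanato's telescoping argument.
\end{proof}

\subsection{The scalar equation}

\begin{lemma}\label{l:scal}
There are $\delta_0,\alpha\in(0,1)$ with the following property. Let $z$ solve \eqref{L} in $Q_2$, in the scalar case, with $F=0$ and $\|u\|_{L^2(L^\infty)}\le\delta_0$. Set $b=\|z\|_{2,Q_2}+\|f\|_{d+2,Q_2}$. Then $\|z\|_{C^\alpha(Q_1)}\lesssim b$. If also $|u|\le1$, then $\|\nabla z\|_{2+\alpha,Q_r}\lesssim r^{\alpha-1}b$ for every box $Q_r\subset Q_1$.
\end{lemma}

\begin{proof}
Lemma \ref{l:chain} gives the usual energy inequalities for the truncations of $z$ and of convex functions of $z$. De Giorgi's iteration uses nothing else, and yields the local $L^2$--$L^\infty$ bound for these functions (see \cite[Ch.~III, \S8]{LSU}, and \cite{MV} for the operator $\rho D_t$).

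For the decay of oscillation we use Moser's logarithmic test function \cite{Mo}. Let $\Omega=(-\frac32,\frac32)^d$. Assume that $0\le z\le2$, that $z\ge1$ on at least half of $(-3,-2)\times\Omega$, and that $\|f\|_{d+2,Q_2}\le e^{-N}$ with $N$ large. The function $v=\max\{0,-\log(z+e^{-N})\}$ takes values in $[0,N]$ and satisfies
\[
\rho D_tv-\div(A\nabla v)+A|\nabla v|^2\le e^N|f| .
\]
Testing with the square of a cut-off gives $\int_{-3}^{-2}\int_\Omega|\nabla v|^2\lesssim N$. So there is $t_0\in(-3,-2)$ such that $v(t_0)$ vanishes on a quarter of $\Omega$ and $\int_\Omega|\nabla v(t_0)|^2\lesssim N$. By Poincar\'e's inequality, $\int_\Omega v(t_0)\lesssim\sqrt N$.

Testing again, starting from $t_0$, we get $\|v\|_{1,Q_1}\lesssim\sqrt N+\delta_0N$. Thus on $Q_{1/2}$,
\[
v\le C(N^{3/2}+\delta_0N^2)^{1/2}+C\le N/2,
\]
if $N$ is large and $\delta_0$ small. That is, $z\ge e^{-N/2}-e^{-N}$ there. The assumption on $u$ is scaling invariant, so iteration gives the H\"older bound.

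Now let $|u|\le1$ and $q=2d/(d+2)$. By the Sobolev--Poincar\'e inequality, on each time slice,
\[
\fint|z-\bar z|^2\lesssim\Big(\fint|z-\bar z|^2\Big)^{1-q/2}\fint|r\nabla z|^q .
\]
Together with \eqref{cacc} and \eqref{mean}, this gives for every $\eta>0$
\[
\|\nabla z\|_{2,Q_r}\le\eta\|\nabla z\|_{2,Q_{4r}}+C_\eta\big(\|\nabla z\|_{q,Q_{4r}}+\|f\|_{2,Q_{4r}}\big).
\]
The parabolic Gehring lemma \cite{GS} turns this reverse H\"older inequality into $\|\nabla z\|_{2+\alpha,Q_1}\lesssim b$, after decreasing $\alpha$. Apply this at scale $r$ to $z-c$, and use the H\"older bound.
\end{proof}

\begin{lemma}\label{l:K}
Consider the scalar case on $(0,t)\times\R^d$, with $\|u\|_{L^2(L^\infty)}\le\delta_0$. Extend $(\rho,u,A)$ by $(\rho(0),0,1)$ to negative times. For each $x$ there is a continuous solution $K(s,y)$ of $\rho D_sK+\div(A\nabla K)=0$ in $\{s<t\}$ with
\[
|K(s,y)|\lesssim\omega_{t-s}(x-y),\qquad\int\rho K(s)\,dy=1 .
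\]
If $z$ is a bounded continuous solution of \eqref{L} on $[s,t]\times\R^d$ with $\nabla z,F,f\in L^2_\ul$, then
\begin{equation}\label{duh}
z(t,x)=\int\rho zK(s)\,dy+\lim_{t'\uparrow t}\int_s^{t'}\!\!\int\big(fK-F\cdot\nabla K\big).
\end{equation}
\end{lemma}

\begin{proof}
The adjoint equation is \eqref{L} with time reversed. Let $K_j$ solve it with terminal value $\mathbf 1_{B}/\int_B\rho(t)$, where $B=B(x,1/j)$. By Lemma \ref{l:chain}, applied to the pair $(K_j,h)$, the integral $\int\rho K_jh$ is constant for every solution $h$ of the homogeneous forward equation. Taking $h=1$ gives $\int\rho K_j=1$.

Let $\ell\ge1/j$, and let $h$ start from a bounded, compactly supported $h_0$ at time $t-\ell^2$. By Lemma \ref{l:scal} and \eqref{en} with the squared weight,
\[
\Big|\int\rho K_j(t-\ell^2)\,h_0\Big|^2\le\sup_B|h(t)|^2\lesssim\ell^d\int h_0^2\,\omega_{\ell^2}(x-\cdot)^2 .
\]
By duality, $\int K_j(t-\ell^2)^2\,\omega_{\ell^2}(x-\cdot)^{-2}\lesssim\ell^d$. Lemma \ref{l:scal} now gives the pointwise bound and compactness, and we let $j\to\infty$. Formula \eqref{duh} follows from Lemma \ref{l:chain} for the pair $(K,z)$, since $\rho K(t')$ tends to the Dirac mass at $x$.
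\end{proof}

\section{A priori estimates}\label{s:apriori}

The estimates of this section must also apply to our approximation scheme. A \emph{relaxed solution} is a triplet as in Definition \ref{d:sol}, except that $P$ is replaced by some $\Pi$, and the right-hand side of the temperature equation by some $f$, with
\begin{equation}\label{relax}
|\Pi(t)|\lesssim\chi^t*(1+|\theta(t)|),\qquad |f|\lesssim|\nabla u|^2+\theta^2 .
\end{equation}
Here $\chi^t$ is a probability measure supported in $\{|x|\le\sqrt t\}$. For true solutions it is the Dirac mass. By Lemmas \ref{l:lame} and \ref{l:scal}, for $t>0$ the gradient $\nabla u$ lies in every $L^k_\ul$, $k<\infty$, and $u,\theta$ are H\"older continuous.

Put $n(t)=1+\|u(t)\|_{L^\infty}^2+\|\theta(t)\|_{L^\infty}$. We work under the hypothesis
\begin{equation}\label{S}
\int_0^Tn\,dt+\sup_{0<t\le T}t\,n(t)\le\eta_0,
\end{equation}
where $\eta_0=\eta_0(M)\le\delta_0^2$ is small.

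\begin{lemma}\label{l:small}
Every solution satisfies \eqref{S} once $T$ is small enough.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$, and suppose that $\sup_{t\le T}tn(t)>\eta$. For some $t_0>0$, the number $\Lambda=\sup_{t_0<t\le T}(t-t_0)n(t)$ is finite and exceeds $\eta$. Choose $t$ with $(t-t_0)n(t)>\max\{\eta,\Lambda/2\}$, and set $r^2=\eta/(8n(t))$. Then $4r^2\le(t-t_0)/2$, so $n\le4n(t)$ on $[t-4r^2,t]$.

After rescaling by $r$, the velocity, temperature and pressure are bounded by constants. By \eqref{cacc} and Lemmas \ref{l:lame} and \ref{l:scal}, the function $s\mapsto r^2n(t+r^2s)$ has bounded H\"older norm on $[-1/4,0]$. It equals $\eta/8$ at $s=0$. Hence $\int_0^Tn\ge c(\eta)>0$, which is false for small $T$.
\end{proof}

\subsection{Estimates for the velocity and the temperature}

The next statement does not assume (C1).

\begin{prop}\label{p:pt}
A relaxed solution satisfying \eqref{S} obeys
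\begin{equation}\label{pt}
|u|^2+|\theta|+|\Pi|\lesssim\E,\qquad\int_0^t\av{|\nabla u|^2}_t\,ds\lesssim\E(t) .
\end{equation}
Moreover, for every box $Q_r$ inside a Whitney box $Q$,
\begin{equation}\label{gth}
\osc_{Q_r}\theta+r\|\nabla\theta\|_{2+\alpha,Q_r}\lesssim\big(r/\sqrt{s_Q}\big)^\alpha\,\E_Q .
\end{equation}
\end{prop}

\begin{proof}
Fix $(t,x)$. The quantity $N=1+\sup_{s\le t}\av{\theta(s)}_t(x)$ is finite, and $\int_0^t\av{\Pi^2+\theta^2}_t\lesssim\eta_0N$. By \eqref{en},
\[
\sup_{s\le t}\av{|u(s)|^2}_t+\int_0^t\av{|\nabla u|^2+|f|}_t\,ds\lesssim\E(t,x)+\eta_0N .
\]
Letting $s\to0$ in \eqref{duh}, we get for all $t\leq T$
\begin{equation}\label{duh2}
|\theta(t)|\lesssim\av{\Theta_0}_t+\int_0^t\av{f(s)}_{t-s}\,ds .
\end{equation}
Convolve this bound, taken at earlier times, with $\omega_t$. We find $N\lesssim\E(t,x)+\eta_0N$, hence $N\lesssim\E(t,x)$. This proves the second bound in \eqref{pt}.

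Next let $\Lambda(t)=\sup_x|\theta|/\E$, so that $\Lambda(t)\le1/t$. For a box $Q\in\W_t$ with $s_Q=t$, \eqref{l2} and \eqref{relax} give
\[
\|f\|_{d+2,Q}\lesssim\|\nabla u\|_{2,Q^*}^2+1+\frac{\eta_0}t\,\E_Q\sup_{[t/8,t]}\Lambda .
\]
In \eqref{duh2}, use this and \eqref{omega} for $s>t/4$, and $\omega_{t-s}\approx\omega_t$ for $s\le t/4$. We obtain $\Lambda(t)\le C+C\eta_0\sup_{[t/8,t]}\Lambda$. If $C\eta_0\le1/16$, iterating $i$ times gives $\Lambda(t)\le2C+2^{-i}/t$. So $|\theta|+|\Pi|\lesssim\E$.

Finally, on any Whitney box, $|\Pi|+|\theta|\lesssim\min\{\E_Q,1/s_Q\}$. Hence
\begin{equation}\label{gu}
\|\nabla u\|_{2,Q^*}+\|\Pi\|_{\infty,Q^*}+\|\theta\|_{\infty,Q^*}\lesssim(\E_Q/s_Q)^{1/2}.
\end{equation}
Now \eqref{l2} and the bound on $\av{|u|^2}_t$ give $|u|^2\lesssim\E$ and $\|f\|_{d+2,Q}\lesssim\E_Q/s_Q$. Lemma \ref{l:scal} gives \eqref{gth}.
\end{proof}

\subsection{The flow}\label{ss:flow}

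In this subsection and the next one, we assume \eqref{S} and (C1), and that
\[
\eps:=\Big(\int_0^T\gamma\,dt\Big)^{1/2}
\]
is small in terms of $M$. By monotonicity, $s\gamma(s)\le\eps^2$ for $s\le T$.

Let $\Sigma=|\nabla u|+\E$. From \eqref{l2}, \eqref{pt}, \eqref{gu} and $\int_0^t\av{\E^2}_t\,ds\lesssim\eps^2\E(t)$, we get for $k\ge2$
\begin{equation}\label{Sig}
\|\Sigma\|_{k,Q}\lesssim\frac\eps{s_Q}+k\gamma(s_Q),\qquad\sum_{Q\in\W_t}w_Q\|\Sigma\|_{k,Q}^2\le C_k\,\E(t,x).
\end{equation}
Since $\log(e\xi)\le k\xi^{1/k}$ for $\xi\geq1$, \eqref{l2} also gives, for all real $k\ge1$,
\begin{equation}\label{mod}
|u(s,x)-u(s,y)|\lesssim\big(\sqrt{\gamma(s)/s}+k\gamma(s)\big)\,s^{1/(2k)}\,|x-y|^{1-1/k}.
\end{equation}
For $|x-y|\ge\sqrt s$ this just follows from $|u|\lesssim\sqrt\gamma$.

We measure dimensionless quantities on $(0,T)\times\R^d$ with the infinite measure
\[
d\m=s^{-2}\,\omega_1(y)\,dy\,ds .
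\]
All bounds below are uniform under translations of the weight $\omega_1$.

\begin{lemma}\label{l:mom}
Let $\Sigma\ge0$ satisfy \eqref{Sig}. There are $C_1=C_1(M)$ and $C_*=C_*(M,\eps,\gamma(1))$ such that
\begin{equation}\label{mom}
\int\Big(\frac{s\,\Sigma}{\eps+ks\gamma(s)}\Big)^kd\m\le C_*C_1^k\qquad\text{for all }k\ge3 .
\end{equation}
Let the maps $X(s,\cdot)$ move points by at most $1$ and push $\rho_0$ to a density bounded by $M$. Put $\mathcal A(t,a)=\int_0^t\Sigma(s,X(s,a))\,ds$. Then \eqref{mom} implies that $e^{\mathcal A}-1$ is bounded in $L^q(\m)$ for $3\le q\le c/\eps$.
\end{lemma}

\begin{proof}
Let $G$ be the quotient in \eqref{mom}. We have $\|\Sigma\|_{k,Q}^k\le\|\Sigma\|_{4,Q}^2\|\Sigma\|_{2k-4,Q}^{k-2}$. So the first bound in \eqref{Sig} gives
\[
\int_QG^kd\m\le C^k\eps^{-2}|Q|\,\omega_1(y_Q)\|\Sigma\|_{4,Q}^2 .
\]
Sum over $\W_T$, using the second bound in \eqref{Sig} integrated against $\omega_1(x)$. This proves \eqref{mom}.

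Along a trajectory, $\mathcal A=\eps\int_0^tG\,ds/s+k\int_0^t\gamma G\,ds$. In $L^k(t^{-2}dt)$, the first integral operator has norm at most $k$, by Hardy's inequality. The second has norm at most $\eps^2$, by Jensen's inequality and $s\gamma\le\eps^2$. Thus $\int\mathcal A^kd\m\le C_*(C\eps k)^k$. Finally, $(e^{\mathcal A}-1)^q\le\sum_{i\geq0}q^i\mathcal A^{q+i}/i!$, and the integrated series converges if $q\eps$ is small.
\end{proof}

We shall use the following chain rule, which is proved by smooth approximation of $h$. Let $\Phi\in W^{1,q}_\loc$ be a homeomorphism that changes Lebesgue measure by bounded factors, and let $h\in W^{1,r}_\loc$ with $1/q+1/r\le1$. Then $h\circ\Phi\in W^{1,1}_\loc$, with the usual formula for its derivative.

\begin{prop}\label{p:flow}
The field $u$ has a unique flow $X$ on $[0,T]$. Each $X(t,\cdot)$ is a homeomorphism pushing $\rho_0$ to $\rho(t)$, and $|X(t,a)-a|\lesssim\eps\sqrt t$. The distance $y(s)$ between two trajectories satisfies
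\begin{equation}\label{hold}
y(s)\le\sqrt t\,\big(y(s')/\sqrt t\big)^{1-C\eps}\qquad\text{if }s,s'\le t\text{ and }y(s')\le\sqrt t/e .
\end{equation}
The map $(t,a)\mapsto(t,X(t,a))$ and its inverse lie in $W^{1,q}_\loc((0,T)\times\R^d)$ for $q\le c/\eps$. For a.e.\ $a$,
\begin{equation}\label{lin}
\nabla X(t)=\Id+\int_0^t\nabla u(s,X)\,\nabla X\,ds,\qquad\rho(t,X)\det\nabla X=\rho_0 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{mod}, $|(y^{1/k})'|\lesssim(\eps/(ks)+\gamma)\,s^{1/(2k)}$. Hence
\[
|y(s)^{1/k}-y(s')^{1/k}|\le C\eps\,t^{1/(2k)}\qquad(s,s'\le t).
\]
If $y(s')=0$, letting $k\to\infty$ gives $y\equiv0$. So trajectories are unique in both time directions, and the flow consists of homeomorphisms. The choice $k=\log(\sqrt t/y(s'))$ gives \eqref{hold}.

The fields $u^\delta=(\rho u)_\delta/\rho_\delta$ are Lipschitz in $x$. Their flows $X^\delta$ transport $\rho_\delta$. By uniqueness of trajectories, they converge locally uniformly to $X$, together with their inverses. So $X$ transports $\rho$. By \eqref{favre}, $|\nabla u^\delta|$ satisfies \eqref{mom} uniformly in $\delta\leq1$. Lemma \ref{l:mom} then bounds $\nabla X^\delta$ and $(\nabla X^\delta)^{-1}$ in $L^q_\loc([0,T]\times\R^d)$. This gives the Sobolev regularity. The chain rule and the area formula give \eqref{lin}.
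\end{proof}

\subsection{Estimates for the density}

Let $\Gamma$ be the kernel of $(\Id-\Delta)^{-1}$. Set
\[
\phi=\Gamma*\div(\rho u),\qquad G=\nu\div u-\Pi,\qquad R=\mathcal C+\Gamma*G,
\]
where
\[
\mathcal C(x)=\sum_{i,j}\int\partial_i\partial_j\Gamma(x-y)\big(u_i(x)-u_i(y)\big)(\rho u_j)(y)\,dy .
\]
Applying $\Gamma*\div$ to the momentum equation gives
\begin{equation}\label{dphi}
\partial_t\phi=-\Gamma*\div\div(\rho u\otimes u)+\Delta\Gamma*G .
\end{equation}
So $\phi\in W^{1,2}_\loc$ for $t>0$, and $D_t\phi=R-G$. By \eqref{lin}, $D_t\log\rho=-\div u$. We arrive at the identity of \cite{Li,De}:
\begin{equation}\label{flux}
D_t(\nu\log\rho-\phi)=-\Pi-R .
\end{equation}
By the chain rule it holds along almost every trajectory. It can be integrated from $t=0$, because $\phi(t)\to\phi_0$ in $L^2_\loc$ and because of the next estimate.

\begin{prop}\label{p:rho}
Let $\gamma_*=\int_0^1\gamma$. Then $\|\Pi\|_{L^1_T(L^\infty)}+\|R\|_{L^1_T(L^\infty)}\lesssim\eps\sqrt{\gamma_*}$. For $0<t\le T$ and a.e.\ $a$,
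\begin{equation}\label{rho}
\Big|\nu\log\frac{\rho(t,X(t,a))}{\rho_0(a)}+\phi_0(a)-(e^{t\Delta}\phi_0)(X(t,a))\Big|\lesssim\eps\sqrt{\gamma_*}.
\end{equation}
\end{prop}

\begin{proof}
Let $h(t)=\int_t^2\sqrt{\gamma(\tau)}\,d\tau/\tau$. Then $\sqrt\gamma\lesssim h$ on $(0,1]$. Hardy's inequality gives $\|h\|_{L^2}\lesssim\sqrt{\gamma_*}$, so $\int_0^T\sqrt\gamma\,h\lesssim\eps\sqrt{\gamma_*}$. For $t\le1$ we have the kernel bounds
\[
|\nabla^2\Gamma(x)|\mathbf 1_{|x|\ge\sqrt t}+|e^{t\Delta}\nabla^2\Gamma(x)|\lesssim\frac1{(\sqrt t+|x|)^{d}(1+|x|)}\lesssim\int_t^2\omega_\tau(x)\frac{d\tau}\tau .
\]
Also, \eqref{pt} gives $\av{|u(s)|^2+|\Pi(s)|}_\tau\lesssim\gamma(\tau)$ for $s\le\tau$.

The region $|x-y|\ge\sqrt t$ therefore contributes at most $C\sqrt\gamma\,h$ to $\mathcal C$. The remaining region contributes at most $C\gamma$, by \eqref{mod} with $k=2$. Moreover $|\Pi|+|\Gamma*G|\lesssim\gamma$. This proves the first claim.

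Next, $\|(\Id-e^{t\Delta})\nabla\Gamma\|_{L^1}\lesssim\sqrt t$, so $|(\Id-e^{t\Delta})\phi(t)|\lesssim\eps$. By \eqref{dphi},
\[
|e^{t\Delta}(\phi(t)-\phi_0)|\lesssim t\int_t^2\gamma\,\frac{d\tau}\tau+\frac1{\sqrt t}\int_0^t\sqrt\gamma\,ds\le t\sqrt{\gamma(t)}\,h(t)+\eps\lesssim\eps\sqrt{\gamma_*},
\]
since $\sqrt\gamma\,h$ is non-increasing. Now integrate \eqref{flux} in time.
\end{proof}

\subsection{Necessity of the two conditions}

Consider a solution with $\Theta_0\ge0$. By Lemma \ref{l:small} we may assume \eqref{S}, so Proposition \ref{p:pt} applies. Let $\Lambda\ge1$ and $\tau=\Lambda t\le T$. Test the temperature equation with $\zeta=\omega_\tau(x-\cdot)$, and add the kinetic energy identity of Lemma \ref{l:chain}. The terms $\mathcal B(\nabla u)$ and $\pi_1\theta\div u$ cancel, and we are left with
\[
\bigg|\Big[\int\rho\Big(\frac{|u|^2}2+\theta\Big)\zeta\Big]_0^t\bigg|\lesssim\frac1{\sqrt\tau}\int_0^t\big\langle\E|u|+|u||\nabla u|+|\nabla\theta|\big\rangle_\tau\,ds+\int_0^t\av{\nabla u}_\tau\,ds .
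\]
By \eqref{S} and \eqref{gth}, the averages of $\E|u|+|\nabla\theta|$ over Whitney boxes are at most $C\E_Q/\sqrt{s_Q}$. For the other two terms use the Cauchy--Schwarz inequality and \eqref{pt}. Since $t\le1/\Lambda$, the right-hand side is at most $C\Lambda^{-1/2}\E(\tau,x)$.

As $\Theta_0\ge0$, the initial total energy is comparable to $E_0$. Thus
\[
\E(\Lambda t,x)\le Cn(t)+C\Lambda^{-1/2}\E(\Lambda t,x).
\]
For $\Lambda$ large this gives $\gamma(\Lambda t)\lesssim n(t)$, which proves (C1).

We may now reduce $T$ so that $\eps$ is small. For fixed $t>0$, the function $e^{t\Delta}\phi_0$ is bounded, because $\phi_0\in L^2_\ul$. So \eqref{rho} gives (C2). \qed

\section{Proof of existence}\label{s:ex}

Fix $M$ by $\log M=L+2L/\nu+1$. Condition \eqref{time} reads $\eps^2\gamma_*\le c$, and $\gamma_*\ge1$.

\subsection{Approximate solutions}

Let $\chi_j$ be a mollifier supported in $B(0,1/j)$. Replace the datum by $(\rho_0,\chi_j*m_0,\chi_j*\Theta_0)$. This datum is bounded, and it satisfies $\E_j\le\chi_j*\E\le\gamma$ and $\|\phi_{0,j}\|_{L^\infty}\le L$. Replace $P$ by $\Pi_j=\mathbf 1_{t>1/j}\,\chi_j*P$. Replace the right-hand side of the temperature equation by its truncation $f_j$ to $[-j,j]$. Then \eqref{relax} holds.

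We first solve this problem on a short interval $(t_0,t_0+T']$, from bounded data with $M^{-1}\le\rho(t_0)\le M$. Consider the pairs $(\bar u,\bar\theta)$ such that $\bar u,\nabla\bar u,\bar\theta$ are continuous and
\[
|\bar u|+\sqrt{t-t_0}\,|\nabla\bar u|+|\bar\theta|\le N .
\]
They form a closed convex set for locally uniform convergence of $(\bar u,\nabla\bar u,\bar\theta)$ in $(t_0,t_0+T']\times\R^d$. Given such a pair, solve the continuity equation with velocity $\bar u$. If $N\sqrt{T'}$ is small, then $(2M)^{-1}\le\rho\le2M$. Then solve the two linear equations \eqref{L} for $u$ and $\theta$, with drift $\bar u$. Their bounded sources $-\nabla\Pi_j$ and $f_j$ are computed from $(\rho,\bar u,\bar\theta)$.

By \eqref{en} and Lemmas \ref{l:lame} and \ref{l:scal},
\[
|u|+\sqrt{t-t_0}\,|\nabla u|+|\theta|\le C\|(u,\theta)(t_0)\|_{L^\infty}+C_j(1+N)T' ,
\]
and $u,\nabla u,\theta$ obey local H\"older bounds. So, for $N$ large and then $T'$ small, the map sends the set into a compact subset of itself. The map is continuous: $\rho$ depends continuously on $\bar u$ in $L^1_\loc$, by the method of characteristics, and the linear problems have unique solutions. The Schauder--Tychonoff theorem gives a fixed point.

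Now start from $t_0=0$ and continue step by step. The bounds $|\log\rho|\le\log M$ and \eqref{S} hold for small times, and $n(t)$ and $\|\log\rho(t)\|_{L^\infty}$ are continuous for $t>0$. As long as these bounds hold and $t\le T$, Propositions \ref{p:pt} and \ref{p:rho} give
\[
n\le C\gamma_j\le C\gamma,\qquad|\log\rho|\le L+2L/\nu+C\sqrt c .
\]
For $c$ small, this strictly improves both bounds. Since $\gamma_j$ is bounded, the step $T'$ does not shrink. We obtain relaxed solutions $(\rho_j,u_j,\theta_j)$ on $[0,T]$ that satisfy all estimates of Section \ref{s:apriori} uniformly in $j$.

Suppose that $\Theta_0\ge0$ and $2\mu+d\lambda\ge0$. Then $f_j\ge-C|\theta_j||\nabla u_j|$, with $\nabla u_j\in L^1_T(L^\infty)$. Lemma \ref{l:chain}, applied to the square of the negative part, gives $\theta_j\ge0$.

\subsection{Passage to the limit}

Along a subsequence, $u_j\to u$ and $\theta_j\to\theta$ locally uniformly for $t>0$. Also $\rho_j(t)\rightharpoonup\rho(t)$ for every $t$, and $\Pi_j\rightharpoonup\overline\Pi$. A bar denotes a weak limit. Since $\av{\E(s)}_1\lesssim\gamma(1)$, \eqref{pt} gives
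\begin{equation}\label{ui}
\int_0^t\!\!\int\big(1+\Pi_j^2+\theta_j^2+|u_j|^4\big)\,\omega_1\lesssim\gamma(1)\int_0^t\gamma .
\end{equation}

For the strong convergence of the densities we follow Lions \cite{Li}. The pair $(\rho,u)$ solves the first two equations with pressure $\overline\Pi$. As $\rho$ is bounded and $\nabla u\in L^2_\loc$, it is a renormalized solution of the continuity equation \cite{DL}. So \eqref{flux}, multiplied by $\rho$, holds in $\mathcal D'$ for the limit as well as for each $j$.

For $t>0$, we have $\phi_j\to\phi$ and $\mathcal C_j\to\mathcal C$ pointwise, with locally uniform bounds, by \eqref{mod}. Also $\rho_j\,\Gamma*G_j\rightharpoonup\rho\,\Gamma*\overline G$, because $\rho_j\to\rho$ in $C(H^{-1}_\loc)$ and $\Gamma*G_j$ is bounded in $L^2(H^1_\loc)$. Hence $O=\overline{\rho\log\rho}-\rho\log\rho$ satisfies
\[
\nu\big(\partial_tO+\div(Ou)\big)=-\overline{(\rho_j-\rho)\big(\Pi_j-P(\rho,\theta)\big)} .
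\]
By uniform convexity, $O\approx\overline{|\rho_j-\rho|^2}$. In $L^2(\omega_1dx)$, for a.e.\ $t>0$,
\[
\|\Pi_j-P(\rho,\theta)\|\le C\gamma\|\rho_j-\rho\|+o(1).
\]
So $\frac d{dt}\int O\omega_1\lesssim\gamma\int O\omega_1$. The renormalized equations and the $L^2$ bound on $\div u_j$ show that $\int O(t)\omega_1\to0$ as $t\to0$. By Gr\"onwall's lemma, $O=0$. Thus $\rho_j\to\rho$ and, by \eqref{ui}, $\Pi_j\to P(\rho,\theta)$ in $L^2_\loc([0,T]\times\R^d)$.

Now compare the kinetic energy identities for $u_j$ and $u$ on $[0,T]$, as in Step 2 of Lemma \ref{l:lame}. The initial terms converge, and \eqref{ui} controls small times. We get $\nabla u_j\to\nabla u$ in $L^2_\loc([0,T]\times\R^d)$. So $f_j$ converges in $L^1_\loc([0,T]\times\R^d)$ to the right-hand side of the temperature equation. The fluxes in that equation satisfy $\int_0^t\int(|\theta_ju_j|+|\nabla\theta_j|)\,\omega_1\lesssim\gamma(1)\sqrt t$. Hence the limit solves \eqref{NSF} and attains the datum. It inherits the stated bounds and property (i).

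The same argument applies to the sequence in (iii), with $\sup_j\gamma_j$ in place of $\gamma$. The whole sequence converges, by the uniqueness proved in Section \ref{s:un}.

It remains to prove (ii). The flow is given by Proposition \ref{p:flow}. Let $y(t)$ be the difference of the values of $\nu\log\rho-\phi$ along the trajectories from $a'$ and $a''$. By \eqref{flux}, $|y'|\le C\gamma|y|+o(t)$ for a.e.\ $a',a''$. Here $o(t)$ is a constant times the sum of the differences of $\gamma\phi$, $\theta$ and $R$ along the two trajectories. These three functions are continuous in $x$ for $t>0$ and lie in $L^1_T(L^\infty)$. So $\|o\|_{L^1}\to0$ as $a',a''\to a$. Gr\"onwall's lemma, applied forward and backward in time, gives (ii), since $\phi(t)$ is continuous. \qed

\section{Uniqueness}\label{s:un}

Let $(\rho,u,\theta)$ and $(\rho_2,u_2,\theta_2)$ be two solutions with the same datum, satisfying (C1), and let $M$ bound both densities and their inverses. It suffices to show that they agree for a short time. Indeed, the set of times up to which they agree is closed. At a positive time their common value is bounded, so it satisfies (C1) and the argument can be restarted.

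Fix $p=6(d+2)/\alpha$. By Lemma \ref{l:small} we may take $T$ so small that both solutions satisfy \eqref{S}, and that $\eps$ is as small as we wish in terms of $M$.

\subsection{Lagrangian formulation}

Let $X_1,X_2$ be the two flows, and $\Phi_t=X_2(t)\circ X_1(t)^{-1}$. A tilde denotes a quantity of the second solution composed with $\Phi_t$. Set
\begin{gather*}
\F=\nabla\Phi,\qquad J=\det\F=\rho/\tilde\rho,\qquad Z=|\F-\Id|+|\F^{-1}-\Id|,\\
S=\nabla u,\qquad\tilde S=(\nabla u_2)\circ\Phi,\qquad g=(\nabla\theta_2)\circ\Phi,\\
z=\tilde u-u,\qquad\vartheta=\tilde\theta-\theta,\qquad\Sigma=|S|+|\tilde S|+\E,\qquad H=\Sigma Z+|\vartheta| .
\end{gather*}
The map $\Phi_t$ pushes $\rho(t)$ to $\rho_2(t)$ and moves points by at most $C\eps\sqrt t$. So $|\tilde\theta|\lesssim\E$, and $\Sigma$ satisfies \eqref{Sig}.

By \eqref{lin}, along almost every trajectory of $u$ we have $\F(0)=\Id$ and
\[
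D_t\F=\tilde S\F-\F S,\qquad D_t\F^{-1}=S\F^{-1}-\F^{-1}\tilde S .
\]
Thus $Z\lesssim e^{\mathcal A}-1$ in the notation of Lemma \ref{l:mom}, and
\begin{equation}\label{fin}
Z,\ s\Sigma\in L^q(\m)\qquad\text{for }3\le q\le4p .
\end{equation}
Since $\nabla z=\tilde S\F-S$, the same equations give
\begin{equation}\label{DZ}
|\tilde S-S|+|D_tZ|\lesssim|\nabla z|+\Sigma Z .
\end{equation}

Test the equations of the second solution with $\varphi\circ\Phi^{-1}$, where $\varphi\in C_c^\infty((0,T)\times\R^d)$. This function is in $W^{1,2}$, by Proposition \ref{p:flow} and the chain rule. Its material derivative along $u_2$ is $(D_t\varphi)\circ\Phi^{-1}$. Changing variables, we find
\[
\rho D_t\tilde u=\div\big(J(A\tilde S-\tilde P\,\Id)\F^{-\top}\big),\qquad\rho D_t\tilde\theta=\div\big(J\kappa(\tilde\rho)\F^{-1}g\big)+J\tilde f,
\]
where $f$ denotes the right-hand side of the temperature equation.

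Since $J$ is bounded and the determinant is Lipschitz near $\Id$, we have $|\tilde\rho-\rho|\approx|J-1|\lesssim Z$ everywhere. Subtract the equations of the first solution, using $\nabla\tilde u=\tilde S\F$ and $\nabla\tilde\theta=\F^\top g$. We obtain
\begin{equation}\label{diff}
\rho D_tz+\mathcal Lz=\div F_1,\qquad\rho D_t\vartheta-\div(\kappa(\rho)\nabla\vartheta)=\div F_2+f_\sharp ,
\end{equation}
with
\begin{equation}\label{src}
|F_1|\lesssim H,\qquad|F_2|\lesssim Z|g|,\qquad|f_\sharp|\lesssim\Sigma\,(|\nabla z|+H).
\end{equation}

Let us check that the linear theory applies. By \eqref{fin}, $\nabla z$ and $F_1$ lie in $L^2(\omega_1\,dy\,ds)$ up to $s=0$. By \eqref{fin} and \eqref{gth}, $\nabla\vartheta$, $F_2$ and $f_\sharp$ lie in $L^2_\ul$ for positive times. Also $\rho z$ and $\rho\vartheta$ tend weakly to $0$ as $t\to0$, since $\Phi_t\to\Id$ uniformly. So \eqref{en} holds for $z$, and \eqref{duh} holds for $\vartheta$, both with zero initial term.

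\subsection{Estimates for the difference of two solutions}

We first bound the term created by the rough conductivity. Let $K$ be the kernel of Lemma \ref{l:K} at $(t,x)$, with $A=\kappa(\rho)$.

\begin{lemma}\label{l:bil}
For every $Q\in\W_t$,
\[
\big\||g||\nabla K|\big\|_{p',Q}\lesssim s_Q^{-1}\,(s_Q/t)^{\alpha/2}\,\E_Q\,\omega_t(x-y_Q).
\]
\end{lemma}

\begin{proof}
Note that $2p'\le2+\alpha$. Suppose first that $s_Q\le t/4$. Near $Q$, the kernel is H\"older continuous at scale $\sqrt t$, with norm at most $C\omega_t(x-y_Q)$. Apply the gradient bound of Lemma \ref{l:scal} to $K-K(s_Q,y_Q)$, at scale $\sqrt{s_Q}$. This gives
\[
\|\nabla K\|_{2+\alpha,Q}\lesssim s_Q^{-1/2}(s_Q/t)^{\alpha/2}\omega_t(x-y_Q).
\]
By \eqref{gth}, $\|g\|_{2+\alpha,Q}\lesssim s_Q^{-1/2}\E_Q$. The claim follows in this case.

If $s_Q=t$, rescale so that $t=1$. For $\ell=2^{-i}$, tile the layer $Q^\ell=Q\cap\{\ell^2/4\le1-s<\ell^2\}$ by boxes $Q'$ of radius $\ell/8$ and spatial centre $y_{Q'}$. Lemma \ref{l:scal} gives
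\[
\|\nabla K\|_{2+\alpha,Q'}\lesssim\ell^{-1}\omega_{\ell^2}(x-y_{Q'}).
\]
Both velocities are bounded for $s\ge1/4$. So, by \eqref{hold}, the image of $Q'$ under $(s,y)\mapsto(s,\Phi_s(y))$ has spatial diameter at most $C\ell^{1-C\eps}$. It is covered by $O(\ell^{-Cd\eps})$ boxes of radius $\ell/8$. For $\eps$ small, \eqref{gth} yields $\|g\|_{2+\alpha,Q'}\lesssim\ell^{\alpha/2-1}\E_Q$.

The integral of $\omega_{\ell^2}(x-\cdot)^{p'}$ over the base of $Q$ is at most $C\ell^{-d(p'-1)}\omega_1(x-y_Q)^{p'}$. Summing over the tiles, we get
\[
\big\||g||\nabla K|\big\|_{L^{p'}(Q^\ell)}\lesssim\ell^{\alpha/2-(d+2)/p}\,\E_Q\,\omega_1(x-y_Q).
\]
The exponent equals $\alpha/3$, so we can sum over $\ell$.
\end{proof}

\begin{prop}\label{p:key}
For every $t\le T$,
\begin{gather}
\int_{s<t}|s\vartheta|^p\,d\m\lesssim\eps^2\int_{s<t}Z^p\,d\m,\label{key1}\\
\int_{s<t}|sD_sZ|^p\,d\m\lesssim\int_{s<t}\big((s\Sigma)^p+\eps^2\big)Z^p\,d\m .\label{key2}
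\end{gather}
\end{prop}

\begin{proof}
Define $Y$ by $|\vartheta|=\E^{1-2/p}s^{-2/p}\,Y$. Then $s|\vartheta|\le Y\lesssim(s\E)^{2/p}$, so $Y\in L^p(\m)$. Put
\[
V=Z+Y,\qquad I(t,x)=\int_0^t\av{V^p}_t(x)\frac{ds}{s^2},\qquad N(t)=\int_{s<t}V^p\,d\m<\infty .
\]
Note that $\int I(t,x)\,\omega_1(x)\,dx\lesssim N(t)$. Fix $(t,x)$. All sums below run over $\W_t$, and $\E$, $I$ without arguments are taken at $(t,x)$.

\emph{The velocity.} Let $\sigma_Q=\|\Sigma\|_{p,Q}$. By \eqref{Sig}, $\E_Q\lesssim\sigma_Q\lesssim1/s_Q$ and $\sum w_Q\sigma_Q^2\lesssim\E$. Hence
\[
\|H\|_{p/2,Q}\lesssim\sigma_Q^{1-2/p}\,s_Q^{-2/p}\,\|V\|_{p,Q}.
\]
H\"older's inequality bounds $\sum w_Q\|H\|^2_{p/2,Q}$ by $C\E^{1-2/p}I^{2/p}$. Apply \eqref{en} and then \eqref{l1} to the first equation in \eqref{diff}. We get
\begin{equation}\label{zH}
\sum w_Q\big(\|\nabla z\|_{p/2,Q}+\|H\|_{p/2,Q}\big)^2\lesssim\E^{1-2/p}I^{2/p}.
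\end{equation}

\emph{The temperature.} Use \eqref{duh} and \eqref{src}, together with \eqref{omega} for $q=p/3$ and Lemma \ref{l:bil}:
\[
|\vartheta(t,x)|\lesssim\sum w_Q\,\sigma_Q\big(\|\nabla z\|_{p/2,Q}+\|H\|_{p/2,Q}\big)+\sum w_Q\Big(\frac{s_Q}t\Big)^{\alpha/2}\frac{\E_Q}{s_Q}\|Z\|_{p,Q}.
\]
The first sum is at most $C\E^{1-1/p}I^{1/p}$, by the Cauchy--Schwarz inequality and \eqref{zH}. For the second, note that
\[
\frac{\E_Q}{s_Q}\le s_Q^{-2/p}\Big(\frac{\E_Q}{s_Q}\Big)^{1/p'}\qquad\text{and}\qquad\sum w_Q\Big(\frac{s_Q}t\Big)^{\alpha/2}\frac{\E_Q}{s_Q}\lesssim\E .
\]
H\"older's inequality gives the same bound for it. Therefore $t^{-2}Y(t,x)^p\lesssim\gamma(t)I(t,x)$, and
\[
\int_{s<t}Y^p\,d\m\lesssim\int_0^t\gamma(s)N(s)\,ds\le\eps^2N(t).
\]
For small $\eps$ this gives $N(t)\lesssim\int_{s<t}Z^pd\m$, and \eqref{key1} follows.

\emph{The deformation.} Apply \eqref{zH} at $(s_Q,y)$, for any $y$ in the base of $Q$. Since $s\E\le1$ and $p\ge4$,
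\[
s_Q^{p-2}\,\|\nabla z\|_{2,Q^*}^p\lesssim s_Q^{p/2-2}\,\E_Q^{p/2-1}\,I(s_Q,y)\le\gamma(s_Q)\,I(s_Q,y).
\]
Insert this in \eqref{l1} with $k=p$, and sum over $Q\in\W_t$. As $\sum_i4^{-i}t\,\gamma(4^{-i}t)\lesssim\eps^2$, we get
\[
\int_{s<t}|s\nabla z|^p\,d\m\lesssim\int_{s<t}(sH)^p\,d\m+\eps^2N(t).
\]
Together with \eqref{DZ} and \eqref{key1}, this proves \eqref{key2}.
\end{proof}

\subsection{End of the proof}

For $\Lambda>0$, put
\[
\beta(s)=1+\Lambda s\gamma(s),\qquad e_\Lambda(s)=\exp\Big(-p\Lambda\int_0^s\gamma\Big),\qquad h(s)=s^{p-2}(\beta/s)^{p-1}e_\Lambda .
\]
The function $\gamma$ is locally Lipschitz and non-increasing, so $(\beta/s)'\le-s^{-2}$. Using $1/\beta\ge2-\beta$, we find
\[
\frac{sh'}h\le p-2-\frac{p-1}\beta-p(\beta-1)\le-\beta .
\]
Along almost every trajectory of $u$, we therefore have
\[
D_s(hZ^p)+s^{-2}e_\Lambda(\beta Z)^p\le p\,s^{-2}e_\Lambda(\beta Z)^{p-1}|sD_sZ| .
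\]
Moreover $\liminf_{s\to0}hZ^p=0$, because $\beta$ is bounded and $\int Z^ps^{-2}ds<\infty$. Integrate in time and over trajectories, and apply H\"older's inequality. This gives the Hardy inequality
\[
\int e_\Lambda(\beta Z)^p\,d\m\lesssim\int e_\Lambda|sD_sZ|^p\,d\m .
\]
Estimate \eqref{key2} holds for every $t$, so it also holds with the non-increasing weight $e_\Lambda$. Hence
\begin{equation}\label{last}
\int e_\Lambda(\beta Z)^p\,d\m\le C_2\int e_\Lambda\big((s\Sigma)^p+\eps^2\big)Z^p\,d\m ,
\end{equation}
where $C_2$ does not depend on $\Lambda$ or $\eps$.

Fix $\eta>0$ with $C_2\eta^p\le1/4$. With $C_1$ from \eqref{mom}, take $\eps$ so small that
\[
C_2\eps^2\le\tfrac14,\qquad3C_1\eps\le\eta,\qquad3pC_1\eps^2\le\eta/2 .
\]
For $k\ge3$, choose $\Lambda=3C_1k/\eta$. Then $e^{-k/2}\le e_\Lambda\le1$. On the set $\Omega_k=\{s\Sigma>\eta\beta\}$ we have $s\Sigma>3C_1(\eps+ks\gamma)$. So \eqref{mom} gives $\m(\Omega_k)\le C_*3^{-k}$.

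In \eqref{last}, the left-hand side absorbs the term with $\eps^2$ and the contribution of the complement of $\Omega_k$. Thus
\[
e^{-k/2}\int Z^p\,d\m\le2C_2\int_{\Omega_k}(s\Sigma Z)^p\,d\m\le2C_2\,\|s\Sigma Z\|_{L^{2p}(\m)}^p\,C_*^{1/2}\,3^{-k/2}.
\]
The norm on the right is finite by \eqref{fin}. Since $e<3$, letting $k\to\infty$ gives $Z=0$.

Then $\vartheta=0$ by \eqref{key1}, and $z=0$ by \eqref{en}. This means that $\partial_tX_1=\partial_tX_2$. So $\Phi_t=\Id$, and the two solutions coincide. The proof of Theorem \ref{main} is complete. \qed

\appendix

\section{Proof of Corollary \ref{c:FM}}\label{app}

Here $\kappa$ is constant, and $p>d$ denotes the exponent of \cite{FM}. The regularity listed in \cite[Theorem 1.1]{FM}, the interpolation estimates of \cite[Subsection 3.3]{FM} and Sobolev embeddings give $\log\rho\in L^\infty$ and, for some $q>d$,
\begin{gather*}
u\in C_T(L^q)\cap L^4_T(L^\infty),\qquad\nabla u\in L^2_T(L^p),\\
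\theta\in C_T(L^p)\cap L^1_T(L^\infty),\qquad\nabla\theta\in L^2_T(L^{p/2}),\qquad\partial_t\theta,\ \nabla^2\theta\in L^1_T(L^{p/2}).
\end{gather*}
In particular (C1) holds, by Remark \ref{r:ex}. It remains to show that, for positive times, $u$ and $\theta$ are bounded and $\nabla\theta\in L^2_\loc$. We may work on time intervals so short that $\|u\|_{L^2(L^\infty)}\le\delta_0$.

Since $\kappa$ is constant, the kernel of Lemma \ref{l:K} satisfies
\[
\Big[\int\rho K\varphi\Big]_s^{t'}=\int_s^{t'}\!\!\int K\,(\rho D_t\varphi-\kappa\Delta\varphi)
\]
for test functions $\varphi$. By density this holds for $\varphi=\theta$. Let $t'\uparrow t$ and use $\theta\in C_T(L^p)$. We get, almost everywhere,
\[
|\theta(t)|\lesssim\av{\theta(s)}_{t-s}+\int_s^t\big\langle|\nabla u|^2+\theta^2\big\rangle_{t-\tau}\,d\tau .
\]

Suppose that, away from $t=0$, we have $\theta\in L^k_\ul$ in space-time for some $k\ge p$. By \eqref{l1}, the same is true of $\nabla u$. The function $\omega_t(x)\mathbf 1_{0<t<1}$ lies in $L^r(\R^{1+d})$ for $1\le r<1+2/d$, and has summable tails. So Young's inequality gives $\theta\in L^{k_1}_\ul$, away from $t=0$, whenever $1/k_1>2/k-2/(d+2)$.

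Since $p>d\ge(d+2)/2$, each step lowers $1/k$ by a fixed amount. Starting from $k=p$, we reach $k=\infty$ in finitely many steps. Then $u$ is bounded for positive times, by \eqref{l2}. Finally, $\theta\in L^\infty$ and $\Delta\theta\in L^1_\loc$ give $\nabla\theta\in L^2_\loc$, by integration by parts. \qed

\end{document}
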